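\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}[1]{\protect\underline{#1}}
\newcommand{\UZ}{\U{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
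\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title[$H\UZ$ for abelian $p$-groups]{Equivariant Eilenberg-Mac Lane Spectra in Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $RO(G)$-graded homotopy Mackey functors of $H\UZ$, in all orientable degrees, for every abelian $p$-group $G$ of rank $r<p$. They are the Koszul cohomology groups of line bundles on an explicit blow-up of affine $r$-space over $\ZZ$. The description includes all products when $3r<2p$, and all products in the positive cone when $r<p$. For $C_p\times C_p$ with $p$ odd we deduce a closed formula in every degree. We also prove that, at every prime, the description fails for some groups of large rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The solution of the Kervaire invariant problem by Hill, Hopkins and Ravenel \cite{HHR} uses a spectral sequence whose input is the homology of representation spheres with coefficients in the constant Mackey functor $\UZ$. These groups form the $RO(G)$-graded Green functor $\U{\pi}_\bigstar(H\UZ)$, which is the ordinary equivariant cohomology of a point. It has been computed for few groups.

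Zeng \cite{Zeng} computed it for $C_{p^2}$ in orientable degrees, with its products, using the Tate diagram and induction on quotient groups. The case $C_4$ was completed in \cite{Geo,Yan}. For larger cyclic groups, Ayala, Mazel-Gee and Rozenblyum \cite{AMR} gave chain complexes for the additive structure in odd prime power order, and large parts of the ring were found by Basu and Dey \cite{BD} and by Dugger and Hazel \cite{DH}. Zhang has recently finished the cyclic case.

\begin{thm}[{\cite[Theorem~1.1]{Zhang}}]
For every finite cyclic group there are explicit formulas for the $RO(G)$-graded homotopy groups of $H\UZ$ and for their products, restrictions, transfers, Weyl actions and norms.
\end{thm}

For non-cyclic abelian groups, most computations have mod $p$ coefficients and assume that the group is elementary abelian. Holler and Kriz \cite{HK} treat the additive structure for $C_2^{\,r}$. Hausmann and Schwede \cite{HS} determine the ring structure of its \emph{positive cone}, the homology of spheres of actual representations. Ghosh and Kumar \cite{GK} compute the mod $2$ ring for $C_2\times C_2$, and the polynomial part of the mod $p$ ring for $C_p\times C_p$. We know of no earlier integral computation in all degrees for a non-cyclic $p$-group with $p$ odd.

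Here we pass from rank one to every rank less than $p$, with no condition on the exponent. Embed an abelian $p$-group $G$ of rank $r$ in a torus $T$ of dimension $r$. Let $y_1,\dots,y_r$ be a basis of the characters of $T$ that are trivial on $G$, and put $A=\ZZ[y_1,\dots,y_r]$. Every character $\chi$ of $T$ is then a linear form in the $y_i$ with rational coefficients. Let $Y$ be the blow-up of $\Spec A$ along the finitely many fractional ideals $A+A\chi$. Writing $\lambda(\chi)$ for the representation with character $\chi$, we attach to $V=\sum n_\chi\lambda(\chi)$ the line bundle $\cO(V)=\prod(\cO+\cO\chi)^{n_\chi}$ on $Y$, and set
\[
\cH^{q,w}_V(G)=H^q\bigl(R\Gamma(Y,\cO(V))\otimes^L_A\ZZ\bigr)_w .
\]
The index $w$ is the \emph{weight}, that is, the degree in the $y_i$. These groups have cup products, restrictions and transfers, defined in Section \ref{sec-alg}.

\begin{customthm}{\ref{thm-main}}
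If $r<p$, then for all $V$ and $n$ there is an isomorphism of Mackey functors
\[
\U{\pi}_{|V|-V-n}(H\UZ)\cong\bigoplus_{q+2w=n}\cH^{q,w}_V .
\]
If $3r<2p$, these form an isomorphism of graded Green functors. In the positive cone, the additive statement holds for $r\le 2p-2$ and the multiplicative statement holds for $r<p$.
\end{customthm}

For $p$ odd this covers every degree in $RO(G)$. The case $r=1$ gives the orientable part of the Green functor for all cyclic $p$-groups, and so contains the main theorem of \cite{Zeng}. For the other group of order $p^2$ we evaluate the right hand side completely.

\begin{customthm}{\ref{thm-CpCp}}
For $G=C_p\times C_p$ with $p$ odd, every group $\pi^G_\bigstar(H\UZ)$ is given by a closed formula, and all torsion has exponent $p$. The isomorphism of Theorem \ref{thm-main} preserves all products, including for $p=3$.
\end{customthm}

The groups $\cH^{q,w}_V$ are defined in every rank, and they are always the $E_2$-page of a multiplicative spectral sequence converging to $\pi_\bigstar(H\UZ)$ (Theorem \ref{thm-ss}). One might therefore expect Theorem \ref{thm-main} to hold for all abelian $p$-groups. It does not.

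\begin{customthm}{\ref{thm-fail}}
For every prime $p$ there are a group $G=(C_{p^m})^r$, a virtual representation $V$ and an integer $n$ such that the abelian groups $\pi^G_{|V|-V-n}(H\UZ)$ and $\bigoplus_{q+2w=n}\cH^{q,w}_V(G)$ are not isomorphic.
\end{customthm}

For $p=2$ the multiplicative statement already fails in rank two (Proposition \ref{prop-Klein}). We do not determine the least rank in which the additive statement fails. When $2p/3\le r<p$, the products of classes with $q+q'\le r-2p+2$ are left open in general. We do not treat norms, or sign representations at $p=2$.

The proofs rest on a computation for the torus, where the positive cone is torsion free, is concentrated in even degrees, and is generated by Euler and orientation classes (Theorem \ref{thm-torus}). The induction used there follows the pattern of \cite{HK,HS}, and of the work of Hughes and Swartz \cite{HuS} on torus quotients of spheres. We then cover $H\UZ$ by localizations in which, for each character, one of its two classes is inverted. This cover is due to Balmer and Gallauer \cite{BG}, who used it to describe a Balmer spectrum; see also \cite{GM}. The scheme $Y$ is an arithmetic version of the varieties of Ardila and Boocher \cite{AB}. We glue Whitehead filtrations over the cover in the manner of \cite{BMS}, and split the result with power maps of the torus, as is done for toric varieties in \cite{Web}. Theorem \ref{thm-fail} starts from Totaro's examples \cite{Tot} of nonzero differentials for semidirect products.

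Section \ref{sec-alg} sets up the algebra, and Section \ref{sec-torus} treats tori. Section \ref{sec-main} constructs the spectral sequence and proves Theorem \ref{thm-main}. Section \ref{sec-ex} works out cyclic groups and $C_p\times C_p$, and Section \ref{sec-fail} gives the counterexamples.

\section{Blow-ups and Koszul Complexes}\label{sec-alg}

\subsection{The schemes $Y_H$}
Let $G$ be a nontrivial abelian $p$-group of rank $r$, embedded in a torus $T$ of dimension $r$. We write the lattice $M=\Hom(T,S^1)$ additively, and grade $S=\Sym M$ by giving $M$ weight one. For $H\subset G$, let $M_H\subset M$ be the lattice of characters trivial on $H$, and let $A_H=\Sym M_H$.

Fix a finite set $E\subset M\setminus\{0\}$ that maps onto the character group $M/M_G$ of $G$. A \emph{virtual representation} will mean a sum $V=\sum_{\chi\in E}n_\chi\lambda(\chi)$. It has real dimension $|V|=2\sum n_\chi$, and it is \emph{actual} if all $n_\chi\ge0$. If $p$ is odd, every element of $RO(G)$ is an integer plus such a $V$. The same holds for the orientable elements if $G$ is a cyclic $2$-group.

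\begin{defi}
Let $\sigma=(\sigma_\chi)_{\chi\in E}$ range over the families of nonempty subsets of the two-element set $\{a,u\}$, ordered by inclusion. For a subset $N\subset M$, define a subring of the fraction field of $S$ by
\[
B_{N,\sigma}=\ZZ[N]\,[\chi: u\in\sigma_\chi]\,[\chi^{-1}: a\in\sigma_\chi].
\]
Let $Y_H$ be the closure in $\Spec A_H\times(\PP^1)^E$ of the graph of the rational functions $\chi\in E$. It is covered by the affine charts $\Spec B_{M_H,\sigma}$. Let $\cO(V)$ be the invertible fractional ideal $\prod(\cO+\cO\chi)^{n_\chi}$ on $Y_H$.
\end{defi}

Thus $Y_H$ is the blow-up of $\Spec A_H$ along the product of the ideals $A_H+A_H\chi$. Each of these depends only on the cyclic group generated by $\chi|_H$. So $Y_H$ is independent of $E$, and we may enlarge $E$ freely. To write down charts, one character for each such cyclic group suffices.

At each point of $Y_G$ and for each nonzero $\chi\in M$, either $\chi$ or $\chi^{-1}$ is regular. Let $Y(N)\subset Y_G$ be the open set where all elements of $N$ are regular. Its charts are the $\Spec B_{M_G\cup N,\sigma}$, and $Y_H=Y(M_H)$.

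\subsection{Koszul cohomology}
Let $K_H=\Lambda(M_H)\otimes\cO$ be the Koszul algebra of the functions in $M_H$, with $\Lambda^i$ in cohomological degree $-i$ and weight $i$.

\begin{defi}
Let $\cH^{q,w}_V(H)$ be the weight $w$ part of the hypercohomology group $H^q(Y_H,\cO(V)\otimes K_H)$.
\end{defi}

The product on $K_H$ gives cup products. For $H\subset H'$, the inclusions $Y_H\subset Y_{H'}$ and $M_{H'}\subset M_H$ give \emph{restriction} maps.

Suppose $[H':H]=p$. Choose a basis $z,y_2,\dots,y_r$ of $M_H$ such that $pz,y_2,\dots,y_r$ is a basis of $M_{H'}$. On $Y_{H'}$ there is a map of two-term complexes
\begin{equation}\label{eq-tr}
\bigl[(\cO+\cO z)^{-1}\xrightarrow{\ z\ }\cO\bigr]\longrightarrow\bigl[\cO\xrightarrow{\ pz\ }\cO\bigr],
\end{equation}
given by the inclusion in degree $-1$ and by $p$ in degree $0$. The source is exact where $z^{-1}$ is regular, and on $Y_H$ it is the Koszul complex of $z$. Tensor \eqref{eq-tr} with $\cO(V)$ and with the Koszul complex of $y_2,\dots,y_r$. On cohomology this gives the \emph{transfer} $\cH_V^{q,w}(H)\to\cH_V^{q,w}(H')$. We assume that $E$ contains all the chosen bases.

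\begin{lem}\label{lem-bounds}
The groups $\cH^{q,w}_V(H)$ are finitely generated, have only $p$-primary torsion, and are finite for $(q,w)\ne(0,0)$. They vanish unless $1-r\le q\le r$.
\end{lem}

\begin{proof}
The map $Y_H\to\Spec A_H$ is projective, so the cohomology is a finitely generated $A_H$-module. It is killed by $M_H$, hence finitely generated over $\ZZ$. After inverting $p$, the map is an isomorphism and $\cO(V)=\cO$, so the cohomology becomes $\ZZ[1/p]$ in bidegree $(0,0)$.

The scheme $Y_H$ is integral of dimension $r+1$, and its fibres over $\Spec A_H$ have dimension at most $r$. So coherent sheaves have cohomology only in degrees $0,\dots,r$. A nonzero element of $M_H$ is a nonzerodivisor, so the cohomology sheaves of $K_H$ lie in degrees $1-r,\dots,0$.
\end{proof}

\section{Equivariant Spectra for Tori}\label{sec-torus}

\subsection{Euler and orientation classes}
The Eilenberg-Mac Lane spectrum $H\UZ$ exists for every compact Lie group \cite{LMM}, compatibly with restriction to closed subgroups. It is a commutative algebra in the $\infty$-category of genuine $T$-spectra, since $\UZ$ is a quotient of the Burnside Mackey functor. We work with its modules. Taking $T$-fixed points is a lax symmetric monoidal functor from these to the derived $\infty$-category of $\ZZ$, and it preserves limits and colimits. Put
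\[
Z(V)=S^{V-|V|}\wedge H\UZ,\qquad\text{so that}\qquad \pi^H_{-n}Z(V)=\pi^H_{|V|-V-n}(H\UZ).
\]

The inclusion $S^0\to S^{\lambda(\chi)}$ gives the Euler class $a_\chi\in\pi^T_{-2}Z(\lambda(\chi))$. For $\chi\ne0$ the unit sphere of $\lambda(\chi)$ is $T/\ker\chi$, so there is a cofibre sequence
\begin{equation}\label{eq-gysin}
\Sigma^{-2}Z(V-\lambda(\chi))^T\xrightarrow{\ a_\chi\ }Z(V)^T\longrightarrow Z(V)^{\ker\chi}.
\end{equation}
Taking $V=\lambda(\chi)$, we find a unique class $u_\chi\in\pi^T_0Z(\lambda(\chi))$ that restricts to $1$ on $\ker\chi$. We also put $a_0=0$ and $u_0=1$.

Each $u_\chi$ is an underlying equivalence, so these classes identify $\pi_{-*}Z(V)^{hT}$ with $H^*(BT)=S$. This gives multiplicative maps
\[
b:\pi^T_*Z(V)\longrightarrow S,\qquad b(u_\chi)=1,\quad b(a_\chi)=\chi,
\]
natural in $T$, which send degree $-2w$ to weight $w$.

\subsection{The positive cone}
For $V=\lambda(\chi_1)+\dots+\lambda(\chi_d)$, let $P_V\subset S$ be the $\ZZ$-span of the products $\prod_{i\in I}\chi_i$, where $I\subset\{1,\dots,d\}$.

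\begin{thm}\label{thm-torus}
For every torus $T$ and every actual complex representation $V$, the map $b$ is an isomorphism from $\pi^T_*Z(V)$ onto $P_V$.
\end{thm}

\begin{proof}
We show that $b$ is injective and that its source is spanned by monomials in the $a_{\chi_i}$ and $u_{\chi_i}$. We use induction on $d$, for all tori at once. The case where all $\chi_i$ vanish is clear.

Let $C$ be the kernel of the action on $V$. The $T/C$-spectrum $(H\UZ)^C$ is again $H\UZ$, so inflation from $T/C$ is an isomorphism on $\pi_*Z(V)$. Also $H^*(B(T/C))\to H^*(BT)$ is injective. We may therefore assume that the $\chi_i$ generate $M\ne0$.

It suffices to work locally at a prime $\ell$. Some $\chi=\chi_i$ does not lie in $\ell M$. Write $V=V'+\lambda(\chi)$, and let $T'$ be the identity component of $\ker\chi$. Its index in $\ker\chi$ is prime to $\ell$. Restriction followed by transfer is multiplication by this index, so restriction from $\ker\chi$ to $T'$ is injective.

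On $T'$ the class $u_\chi$ identifies $Z(V)$ with $Z(V')$. By induction, $\pi^{T'}_*Z(V)$ is spanned by monomials and embeds in $H^*(BT')$. The monomials are restricted from $T$, so $\pi_*^{\ker\chi}Z(V)=\pi_*^{T'}Z(V)$, and \eqref{eq-gysin} gives a short exact sequence
\[
0\to\pi^T_{*+2}Z(V')\xrightarrow{\ a_\chi\ }\pi^T_*Z(V)\to\pi^{T'}_*Z(V)\to0 .
\]
Hence the middle group is spanned by monomials. If $b(x)=0$, then $x$ restricts to zero on $T'$, so $x=a_\chi x'$ with $\chi\, b(x')=0$. Since $S$ is a domain, induction gives $x'=0$.
\end{proof}

For example, the theorem gives $a_{p\chi}u_\chi=p\,a_\chi u_{p\chi}$, which is the gold relation of \cite{HHRC4}.

\subsection{Localizations}
For an $H\UZ$-module $X$ and $N\subset M$, let $X[N]$ be obtained by inverting $u_\chi$ for all $\chi\in N$. Let $X_\sigma$ be obtained by inverting $a_\chi$ whenever $a\in\sigma_\chi$ and $u_\chi$ whenever $u\in\sigma_\chi$. We call a spectrum \emph{even} if its odd homotopy groups vanish.

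\begin{prop}\label{prop-loc}
The following hold.
\begin{enumerate}
\item The map $X\to\lim_\sigma X_\sigma$ is an equivalence.
\item For virtual $V$, the spectrum $(Z(V)[N]_\sigma)^T$ is even, with homotopy groups $\prod_\chi(B_{N,\sigma}+B_{N,\sigma}\chi)^{n_\chi}$.
\item For actual $V$, we have $R\Gamma(Y_H,\cO(V))=A_HP_V$, in degree $0$.
\item For a sublattice $N\subset M$ with dual torus $T_N=\Hom(N,S^1)$, we have $H\UZ[N]^T\simeq C^*(BT_N;\ZZ)$, naturally in $N$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The cofibre of $a_\chi$ is coinduced from $\ker\chi$, where $u_\chi$ is invertible. Hence $X/(a_\chi,u_\chi)=0$, and there is a fibre sequence
\begin{equation}\label{eq-MV}
X\to X[a_\chi^{-1}]\oplus X[u_\chi^{-1}]\to X[a_\chi^{-1},u_\chi^{-1}].
\end{equation}
Iterate over $\chi\in E$.

(2) By Theorem \ref{thm-torus} and passage to the colimit, $\pi^T_*(H\UZ[N]_\sigma)=B_{N,\sigma}$. Each $Z(\lambda(\chi))_\sigma$ is free over $H\UZ_\sigma$ on $u_\chi$ or on $a_\chi$, which gives the general case.

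(3) If $V$ is actual, every localization of $Z(V)$ at some of the $a_\chi$ and $u_\chi$ has even $T$-fixed points. Starting from $Z(V)[M_H]$, each use of \eqref{eq-MV} therefore gives a short exact sequence of homotopy groups. So $\pi^T_*Z(V)[M_H]=A_HP_V$ is the derived limit of the groups in (2) with $N=M_H$. That limit is $R\Gamma(Y_H,\cO(V))$, by Mayer-Vietoris for the affine charts.

(4) Let $T$ act on $ET_N$ through $T\to T_N$. For $\chi\in N$, the class $u_\chi$ is invertible on the function spectrum $F(ET_{N+},H\UZ)$. So there is a unique algebra map to it from $H\UZ[N]$. On $\pi_*^T$ this is the identity of $\Sym N$.
\end{proof}

\section{Computation of $\U{\pi}_\bigstar(H\UZ)$ for Abelian $p$-Groups}\label{sec-main}

\subsection{The weight filtration}
For a $\ZZ$-module spectrum $X$, let $WX$ be the increasing filtration $(WX)_w=\tau_{\ge-2w}X$. The functor $W$ is lax symmetric monoidal. We write $\gr$ for the associated graded, with the piece of weight $w$ suspended $2w$ times. This regrading is symmetric monoidal over $\ZZ$ \cite[Section~3.3]{Rak}, so $\gr$ is symmetric monoidal.

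If $X$ is even, then $\gr WX$ is the graded group $\pi_*X$, viewed as a complex in degree $0$. Such complexes form an ordinary category. Diagrams and pairings of even modules are therefore sent by $\gr W$ to the corresponding diagrams and pairings of homotopy groups, with no higher coherence to check.

Put $R_H=H\UZ[M_H]^T$, so that $\pi_*R_H=A_H$. The classes $u_\chi$ with $\chi\in M_H$ are invertible on $H$, so $X[M_H]^H=X^H$. In particular, restriction to $H$ is a map of commutative algebras $R_H\to\ZZ$.

\begin{defi}
For an $H\UZ$-module $X$, define filtered $\ZZ$-modules
\[
\Phi_H(X)=\lim_\sigma W\bigl((X[M_H]_\sigma)^T\bigr),\qquad F_H(X)=\Phi_H(X)\otimes_{WR_H}W\ZZ .
\]
Both are lax symmetric monoidal in $X$ and contravariant in $H$.
\end{defi}

For a basis $y=(y_1,\dots,y_r)$ of $M_H$, let $Q(y)$ be the $r$-cube obtained by smashing the maps $a_{y_i}:S^{-\lambda(y_i)}\to S^0$. Since $T/H=\prod T/\ker y_i$, its total cofibre is the dual of $T/H_+$.

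\begin{lem}\label{lem-cube}
The filtered module $F_H(X)$ is the total cofibre of $\Phi_H(X\wedge Q(y))$. Its colimit is $X^H$, multiplicatively and naturally in $H$. Moreover
\[
\gr F_H(Z(V)[N])\simeq R\Gamma\bigl(Y_H\cap Y(N),\cO(V)\otimes K_H\bigr),
\]
compatibly with products and with changes of $H$ and $N$.
\end{lem}

\begin{proof}
The cube $H\UZ[M_H]\wedge Q(y)$ is the tensor product of the maps
\[
y_i=a_{y_i}/u_{y_i}:\Sigma^{-2}H\UZ[M_H]\to H\UZ[M_H].
\]
Its $T$-fixed points form a cube of even shifts of $R_H$, with total cofibre $\ZZ$. Since $y$ is a regular sequence in $A_H$, applying $W$ gives a cube with total cofibre $W\ZZ$. Tensoring that cube with $\Phi_H(X)$ over $WR_H$ gives $\Phi_H(X\wedge Q(y))$. This proves the first claim.

By Proposition \ref{prop-loc}(1), the colimit of $F_H(X)$ is $X[M_H]^T\otimes_{R_H}\ZZ$. Restriction maps this to $X^H$, multiplicatively and naturally in $H$. The same cube shows that the map is an equivalence. The last claim follows from Proposition \ref{prop-loc}(2), since the Koszul algebra $\Lambda(M_H)\otimes A_H$ resolves $\ZZ$.
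\end{proof}

\begin{thm}\label{thm-ss}
For every abelian $p$-group $G$, subgroup $H$ and virtual representation $V$, there is a strongly convergent spectral sequence
\[
E_2^{q,w}=\cH^{q,w}_V(H)\Longrightarrow\pi^H_{-q-2w}Z(V),\qquad d_{2j+1}:E^{q,w}\to E^{q+2j+1,\,w-j}\quad(j\ge1).
\]
These spectral sequences are compatible with products, restrictions and transfers. The Weyl groups act trivially on the abutment.
\end{thm}

\begin{proof}
Take the spectral sequence of $F_H(Z(V))$. This filtration is built from Whitehead towers by finite limits and colimits. In any fixed degree, the homotopy of its $w$-th stage is therefore zero for $w\ll0$ and constant for $w\gg0$, which gives convergence. Lemma \ref{lem-cube} gives the $E_2$-page and the claims on products and restrictions. Translation of $T/H$ by an element of $G$ is homotopic to the identity, because $T$ is connected. So the Weyl actions are trivial.

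It remains to treat the transfer for $H\subset H'$ of index $p$. Use the bases chosen for \eqref{eq-tr}. The covering $T/H\to T/H'$ is the product of the $p$-fold covering $T/\ker z\to T/\ker pz$ with an identity map. In $H\UZ$-cohomology, the transfer of this $p$-fold covering sends $1$ to $p$. Choosing a homotopy and passing to fibres, we exhibit it as the map on horizontal cofibres of a square
\[
\begin{array}{ccc}
S^{-\lambda(z)}\wedge H\UZ&\xrightarrow{\ a_z\ }&H\UZ\\
\downarrow{\scriptstyle f}&&\downarrow{\scriptstyle p}\\
S^{-\lambda(pz)}\wedge H\UZ&\xrightarrow{\ a_{pz}\ }&H\UZ .
\end{array}
\]
On the groups of Proposition \ref{prop-loc}(2), commutativity says that $pz\cdot f(x)=pz\cdot x$. So $f$ induces the inclusion of fractional ideals.

Smash the square with $Z(V)$ and with the maps $a_{y_2},\dots,a_{y_r}$. Applying $\Phi_{H'}$ and taking total cofibres gives a filtered map $F'\to F_{H'}(Z(V))$ that lifts the transfer. Its associated graded is induced by \eqref{eq-tr}. The map $\Phi_{H'}\to\Phi_H$ also gives $F'\to F_H(Z(V))$. On $\gr$ this is restriction from $Y_{H'}$ to $Y_H$, which is an equivalence because the source of \eqref{eq-tr} is supported in $Y_H$. Both filtrations are complete, so $F'\simeq F_H(Z(V))$.
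\end{proof}

\subsection{Power maps}

\begin{lem}\label{lem-adams}
Let $k$ be a positive integer prime to $p$. After localization at $p$, the spectral sequence has an endomorphism $\Psi$ that acts on $E_2^{q,w}$ as $k^w$. On the abutment, $\Psi$ commutes with products, restrictions and transfers.
\end{lem}

\begin{proof}
Localize at $p$, and let $\psi:T\to T$ be the $k$-th power map. Pullback along $\psi$, followed by extension of scalars to $H\UZ$, is a symmetric monoidal functor $\psi^*$ on $H\UZ$-modules that preserves colimits. It sends $Z(\lambda(\chi))$, $a_\chi$, $u_\chi$ to $Z(\lambda(k\chi))$, $a_{k\chi}$, $u_{k\chi}$. It comes with multiplicative maps $X^T\to(\psi^*X)^T$.

The $k$-th power map $S^{\lambda(\chi)}\to S^{\lambda(k\chi)}$ becomes an equivalence after smashing with $H\UZ$. Indeed, by duality it suffices to compare the cohomology of the orbit spaces of the two unit circles, for each closed subgroup of $T$. The map of orbit spaces is either a map of points, or a map of circles whose degree divides $k$.

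Dividing this equivalence by $k$ gives $\theta:Z(\lambda(\chi))\simeq Z(\lambda(k\chi))$, with $\theta u_\chi=u_{k\chi}$ and $\theta a_\chi=k^{-1}a_{k\chi}$. Taking smash powers gives $\theta:Z(V)\simeq\psi^*Z(V)$. The localizations attached to $\chi$ and to $k\chi$ coincide. Hence $\Psi=\theta^{-1}\psi^*$ acts on the diagram $(Z(V)[M_H]_\sigma)^T$, on the map $R_H\to\ZZ$, and so on $F_H(Z(V))$. It fixes $u_\chi$ and multiplies $a_\chi$ by $k$, so it acts in weight $w$ as $k^w$.

On $\pi_*^HZ(V)$, the map $\Psi$ is pullback along the automorphism $\psi|_G$, followed by $\theta^{-1}$. This automorphism preserves every subgroup, and the last assertion follows.
\end{proof}

\subsection{The main computation}

\begin{thm}\label{thm-main}
Let $G$ be an abelian $p$-group of rank $r$.
\begin{enumerate}
\item If $r<p$, then for all virtual $V$ and all $n$ there are isomorphisms
\[
\pi^H_{|V|-V-n}(H\UZ)\cong\bigoplus_{q+2w=n}\cH^{q,w}_V(H)\qquad(H\subset G)
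\]
that commute with restrictions and transfers. The Weyl actions are trivial.
\item Under these isomorphisms, the product of classes in $\cH^{q,w}_V$ and $\cH^{q',w'}_{V'}$ is their cup product whenever $q+q'>r-2p+2$. If $3r<2p$, this covers all products.
\item If $V$ is actual, then
\[
\cH^{-i,w}_V(H)=\Tor_i^{A_H}(A_HP_V,\ZZ)_w .
\]
For actual representations, (1) holds whenever $r\le2p-2$, and all products are cup products whenever $r<p$.
\end{enumerate}
\end{thm}

\begin{proof}
The formula in (3) follows from Proposition \ref{prop-loc}(3). By Lemma \ref{lem-bounds}, the $E_2$-page lies in the strip $1-r\le q\le t$, where $t=r$ in general and $t=0$ for actual representations. In each case the hypothesis on $r$ says that the strip has width $t+r-1\le2p-3$.

Let $k$ be a primitive root modulo $p$, with $k=1$ if $p=2$. By Lemma \ref{lem-adams}, the differential $d_{2j+1}$ on $E^{q,w}$ is killed by $k^w-k^{w-j}$. So it vanishes unless $p-1$ divides $j$. The remaining differentials raise $q$ by at least $2p-1$ and leave the strip. The spectral sequence therefore collapses $p$-locally. It collapses integrally too, because its $E_2$-page embeds in its localization.

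Fix $n$. The weights $w=(n-q)/2$ with $q$ in the strip differ by at most $p-2$, so the numbers $k^w$ are distinct modulo $p$. Thus $\pi^H_{-n}Z(V)_{(p)}$ is the direct sum of the eigenspaces $\ker(\Psi-k^w)$, and they split the filtration. The eigenspaces with $w\ne0$ are finite, so they lie in the integral group. The filtration quotients have no torsion prime to $p$, so intersecting with the integral group splits the integral filtration. Restrictions and transfers preserve the eigenspaces, and Theorem \ref{thm-ss} identifies the induced maps. This proves the additive statements.

Let $x$ and $x'$ lie in the summands of bidegrees $(q,w)$ and $(q',w')$. Then $xx'$ has filtration at most $w+w'$, and its component of weight $w+w'$ is the cup product. Also $\Psi(xx')=k^{w+w'}xx'$. Any other nonzero component must therefore have bidegree
\begin{equation}\label{eq-hidden}
\bigl(q+q'+2j(p-1),\ w+w'-j(p-1)\bigr),\qquad j\ge1 .
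\end{equation}
There is none if $q+q'+2p-2>t$. Since $q+q'\ge2-2r$, this holds for all products when $2p-2r>t$. For $t=r$ the condition is $3r<2p$, and for $t=0$ it is $r<p$.
\end{proof}

\begin{rmk}
Let $G$ be any finite abelian group, and $V$ a complex virtual representation. The Weyl actions are again trivial. So both composites of restriction and transfer between $G$ and its Sylow $p$-subgroup are multiplication by the index. Restriction is then a $p$-local isomorphism of rings, and the theorem applies one prime at a time.
\end{rmk}

\section{Computation for $C_{p^m}$ and $C_p\times C_p$}\label{sec-ex}

\subsection{Cyclic groups}\label{sec-cyclic}
This case is known, and we include it for comparison with \cite{Zeng,Zhang}. Let $G=C_{p^m}$, $M=\ZZ x$ and $x_i=p^ix$. Take $V=\sum_{i<m}n_i\lambda(x_i)$, and put $g_i=\prod_{j<i}x_j^{n_j}$.

The scheme $Y_G$ is covered by the charts $U_i=\Spec\ZZ[x_i,x_{i-1}^{-1}]$ for $0\le i\le m$, where $x_{-1}^{-1}$ is omitted. On $U_i$ the sheaf $\cO(V)$ is generated by $g_i$. We have $U_i\cap U_k\subset U_j$ for $i<j<k$, and $K_G\simeq\cO/x_m$. So $\cH^{0,*}_V(G)$ and $\cH^{1,*}_V(G)$ are the kernel and cokernel of
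\[
\bigoplus_{i=0}^m g_i\cdot\ZZ[x_i,x_{i-1}^{-1}]/(x_m)\longrightarrow\bigoplus_{i=0}^{m-1}g_i\cdot(\ZZ/p^{m-i})[x_i^{\pm1}],\qquad (f_i)\mapsto(f_{i+1}-f_i).
\]
By Theorem \ref{thm-main}, the orientable part of the coefficient ring is the split square zero extension of the kernel by the cokernel. The identity $x_ix_{i-1}^{-1}=p$ is the gold relation, and the chain of charts has the shape of Zhang's Tate compression diagram.

For $m=1$ and $V=d\lambda(x)$ we recover a classical fact that we use below:
\begin{equation}\label{eq-Cp}
\begin{gathered}
\pi^{C_p}_{-n}Z(V)\text{ has nonzero torsion only if}\\
n=2w\text{ with }0<w\le d,\quad\text{or}\quad n=2w+1\text{ with }d<w<0.
\end{gathered}
\end{equation}

\subsection{The group $C_p\times C_p$}
Let $p$ be odd and $M_G=pM$. Choose $\chi_0,\dots,\chi_p\in M$ whose reductions span the $p+1$ lines of $M/p$. It suffices to consider $V=\sum n_j\lambda(\chi_j)$, since these give all the line bundles $\cO(V)$. Put
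\[
d=\sum_j n_j,\qquad d_j=d-n_j .
\]

\begin{defi}
Write $x_+=\max(x,0)$. Given integers $e,e_0,\dots,e_p,w$, put $\mu=\sum_j(w-e_j)_+$ and $\nu=\sum_j(e_j-w)_+$. Define $h^q(e;e_j;w)$ by the table
\[
\begin{array}{l|ccc}
 & h^0&h^1&h^2\\ \hline
w\ge0,\ w\le e&(w-\mu+1)_+&(\mu-w-1)_+&0\\
w\ge0,\ w>e&0&\nu&0\\
w<0,\ w\le e&0&\mu&0\\
w<0,\ w>e&0&(w+\nu+1)_+&(-w-\nu-1)_+
\end{array}
\]
Let $\alpha^q(w)=h^q(d;d_j;w)$ and $\beta^q(w)=h^q(d-1;d_j-1;w-2)$, except that we set $\alpha^0(0)=\beta^2(0)=0$.
\end{defi}

\begin{thm}\label{thm-CpCp}
Let $G=C_p\times C_p$ with $p$ odd. Then $\pi^G_{|V|-V-n}(H\UZ)$ is $(\ZZ/p)^{c_n}$ for $n\neq0$ and $\ZZ\oplus(\ZZ/p)^{c_0}$ for $n=0$, where
\begin{align*}
c_{2w}&=\alpha^0(w)+\beta^1(w)+\alpha^2(w-1),\\
c_{2w+1}&=\alpha^1(w)+\beta^2(w)+\beta^0(w+1).
\end{align*}
The isomorphisms of Theorem \ref{thm-main} preserve all products.
\end{thm}

The numbers $h^q$ come from a surface. Let $X$ be the blow-up of $\PP^2_{\FF_p}\supset\Spec S/p$ at the points at infinity of the lines $\chi_j=0$. Let $D_j$ be the exceptional curves, and let $D$ be the strict transform of the line at infinity. Put $\cN(e;e_j)=\cO_X(eD+\sum e_jD_j)$.

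\begin{lem}\label{lem-surface}
The weight $w$ part of $H^q(X,\cN(e;e_j))$ has dimension $h^q(e;e_j;w)$.
\end{lem}

\begin{proof}
Blow up the origin as well. This does not change the cohomology, and it gives a ruling over $\PP^1$. Let $D'$ be the new exceptional curve. Let $U_0$ be the complement of $D$ and the $D_j$, and let $U_1$ be the complement of $D$ and $D'$. Let $U_2$ be the complement of $D'$ and of the strict transforms of the lines $\chi_j=0$. These three sets cover the surface and are affine over $\PP^1$, and $U_0\cap U_2\subset U_1$.

Consider a rational function of weight $w$ with order $i$ along $\chi_j=0$. It has orders $w$, $-w$ and $i-w$ along $D'$, $D$ and $D_j$. Let $z_j\in\PP^1$ be the zero of $\chi_j$, and put $\mathcal A=\cO(w)$ and $\mathcal B=\cO(w)(-\sum(w-e_j)z_j)$. The weight $w$ part of the derived direct image on $\PP^1$ is then the complex
\[
\mathcal A\oplus(\mathcal A\cap\mathcal B)\oplus\mathcal B\longrightarrow\mathcal A\oplus\mathcal B,
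\]
where the first summand on the left is omitted if $w<0$, and the last is omitted if $w>e$. In the four rows of the table, this complex is equivalent to
\[
\mathcal A\cap\mathcal B,\qquad \frac{\mathcal B}{\mathcal A\cap\mathcal B}[-1],\qquad \frac{\mathcal A}{\mathcal A\cap\mathcal B}[-1],\qquad(\mathcal A+\mathcal B)[-1].
\]
The two line bundles have degrees $w-\mu$ and $w+\nu$. The two torsion sheaves have lengths $\nu$ and $\mu$.
\end{proof}

In the rest of this section we localize at $p$, which loses nothing by Lemma \ref{lem-bounds}. Any two of the $\chi_j$ are then a basis of $M$. Put $A=A_G$.

\begin{lem}\label{lem-tor}
Let $V$ be actual. Then $\Tor_0^A(AP_V,\ZZ)$ is $\ZZ_{(p)}$ in weight $0$ and is killed by $p$ in all other weights. There are isomorphisms
\begin{align*}
\Tor_0^A(AP_V,\ZZ)_w/p&\cong H^0(X,\cN(d;d_j))_w,\\
\Tor_1^A(AP_V,\ZZ)_w&\cong H^0(X,\cN(d-1;d_j-1))_{w-2},
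\end{align*}
compatible with the maps given by $1$ and $\chi_j$ as $V$ increases.
\end{lem}

\begin{proof}
Put $g_w=\prod_j\chi_j^{(w-d_j)_+}$ for $0\le w\le d$, and $g_w=0$ for $w>d$. We claim that $(P_V)_w=(g_wS)_w$. The inclusion from left to right is clear. For the converse we use induction on $d$. Take $f\in(g_wS)_w$ with $0<w\le d$, and choose $j$ with $n_j>0$. If $w>d_j$, then $\chi_j$ divides $f$. If $w\le d_j$, we can arrange this by subtracting a multiple of a product of $w$ characters of $V$ other than $\chi_j$. In both cases $f/\chi_j\in P_{V-\lambda(\chi_j)}$ by induction.

Define ideals of $S$ by $\mathfrak a_0=S$ and $\mathfrak a_w=g_wS+p\,\mathfrak a_{w-1}$. Then $\mathfrak a_w$ is generated in weights at most $w$, and $(AP_V)_w=(\mathfrak a_w)_w$. Since $g_w\in\mathfrak a_{w-1}$, and $g_w$ is either zero or prime to $p$, there are exact sequences
\[
0\to S/\mathfrak a_{w-1}\xrightarrow{\ p\ }S/\mathfrak a_w\to S/(p,g_w)\to0 .
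\]
Hence $\mathfrak a_w/p\,\mathfrak a_{w-1}=g_w\cdot S/p$. By induction, no nonzero element of $S/\mathfrak a_w$ is killed by $M$.

For $w>0$ we get $\Tor_0^A(AP_V,\ZZ)_w=(\mathfrak a_w/p\,\mathfrak a_{w-1})_w=(g_w\cdot S/p)_w$. To find $\Tor_1$, use the Koszul complex of $p\chi_0,p\chi_1$. A cycle of weight $w$ has the form $(\chi_1h,-\chi_0h)$, with $h\in S_{w-2}$ and $Mh\subset\mathfrak a_{w-1}$. This means that $h\in\mathfrak a_{w-1}$. The cycle is a boundary exactly when $h\in p\,\mathfrak a_{w-2}$. So $\Tor_1^A(AP_V,\ZZ)_w=(g_{w-1}\cdot S/p)_{w-2}$. These are the stated spaces of sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-CpCp}]
Let $\cT_i$ be the cohomology sheaf of $K_G$ in degree $-i$. It is the sheaf on $(\PP^1)^{p+1}$ associated to the multigraded module $\bigoplus_V\Tor_i^A(AP_V,\ZZ)$. The $\chi_j$ define a morphism $g:X\to(\PP^1)^{p+1}$, with $g^*\cO(V)=\cN(d;d_j)$.

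For actual $V$, convexity gives $\sum(w-d_j)_+\le w$ for $0\le w\le d$. The table then shows that $\cN(d;d_j)$ and $\cN(d-1;d_j-1)$ have no higher cohomology. With Lemma \ref{lem-tor}, this gives $\cT_0/p=Rg_*\cO_X$ and $\cT_1=Rg_*\cN(-1;-1)$, the latter with weights raised by two. The projection formula now computes the cohomology of their twists for all virtual $V$.

The sheaf $p\cT_0$ is a copy of $\ZZ_{(p)}$ in weight $0$, supported where all $\chi_j$ vanish. So $H^q(\cT_0(V))_w=H^q(X,\cN(d;d_j))_w$ unless $q=w=0$. In that bidegree, evaluation at the origin embeds the group in $\ZZ_{(p)}$, so it is free of rank one.

We have $\cH^{-1}=H^0(\cT_1(V))$ and $\cH^2=H^2(\cT_0(V))$, and an exact sequence
\[
0\to H^1(\cT_1(V))\to\cH^0\to H^0(\cT_0(V))\xrightarrow{\delta}H^2(\cT_1(V))\to\cH^1\to H^1(\cT_0(V))\to0 .
\]
The source of $\delta$ has weights $\ge0$ and the target has weights $\le0$. In weight $0$, the target is nonzero only if $d$ and all $d_j$ are negative. In that case all geometric fixed points of $Z(V)$ are connective, hence so is $Z(V)$. Theorem \ref{thm-main} then gives $\cH^{1,0}=0$, so $\delta$ is onto in weight $0$. This shows that the torsion subgroup has order $p^{c_n}$.

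Suppose that $x\in\cH^{q,w}$ is torsion and $px\ne0$. Then $q$ is $0$ or $1$. For each $j$, the class $px$ is the transfer of the restriction of $x$ to $G\cap\ker\chi_j$. So this restriction is nonzero, and \eqref{eq-Cp} applies with $d_j$ in place of $d$. Note that $\sum d_j=pd$. If $q=0$, we get $0<w\le d_j$ for all $j$; then $w<d$, and the table gives $\beta^1(w)=0$. If $q=1$, we get $d_j<w<0$ for all $j$; then $d<w$, and the table gives $\alpha^1(w)=0$. In both cases the exact sequence shows that $\cH^{q,w}$ is killed by $p$, a contradiction.

Theorem \ref{thm-main} covers all products except when $p=3$ and $q=q'=-1$. For a proper subgroup $H$, the scheme $Y_H$ is an affine plane, or the product of an affine line with a scheme from Section \ref{sec-cyclic}. So $\cH^{-1}(H)=0$. For $H=G$, the group $\cH^{-1}$ has weights $\ge2$ and $\cH^2$ has negative weights. So the components \eqref{eq-hidden} vanish.
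\end{proof}

\begin{exam}
For $V=\lambda(\chi_0)-2\lambda(\chi_1)$, the formula gives $c_{-1}=c_0=c_1=c_2=1$, and $c_n=0$ otherwise. This agrees with the K\"unneth formula for an external product of two $C_p$-spheres.
\end{exam}

\section{Groups of Large Rank}\label{sec-fail}

\subsection{Products at the prime $2$}

\begin{prop}\label{prop-Klein}
For $G=C_2\times C_2$, the graded rings $\bigoplus_V\pi^G_{-*}Z(V)$ and $\bigoplus_V\cH^{*,*}_V(G)$ are not isomorphic. Here $V$ ranges over actual representations, and $\cH^{q,w}$ has degree $q+2w$.
\end{prop}

\begin{proof}
The second ring is the homology of a Koszul algebra, so its elements of odd degree square to zero. By Proposition \ref{prop-loc}(4) and the cube $Q(y)$, we have $H\UZ[M]^G\simeq C^*(BG;\ZZ)$. So $H^*(G;\ZZ)$ is the colimit of the groups $\pi^G_{-*}Z(V)$ along the $u_\chi$. It contains a class of degree three with reduction $x^2y+xy^2\in H^*(G;\FF_2)=\FF_2[x,y]$. The square of this class is not zero.
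\end{proof}

\subsection{Failure of the additive statement}
For a lattice $L$, put $T_L=\Hom(L,S^1)$ and $C(L)=C^*(BT_L;\FF_p)$. This is covariant in $L$, and $\gr WC(L)=\Sym(L/p)$. We use the following result.

\begin{thm}[Totaro \cite{Tot}]\label{thm-Totaro}
For every prime $p$ there is a finite group $\Gamma$, acting on a lattice $L$, such that the Hochschild-Serre spectral sequence
\[
H^*(\Gamma;H^*(BT_L;\FF_p))\Longrightarrow H^*(B(T_L\rtimes\Gamma);\FF_p)
\]
has a nonzero differential.
\end{thm}

\begin{thm}\label{thm-fail}
For every prime $p$ there are a group $G=(C_{p^m})^r$, a virtual representation $V$ and an integer $n$ such that the abelian groups $\pi^G_{|V|-V-n}(H\UZ)$ and $\bigoplus_{q+2w=n}\cH^{q,w}_V(G)$ are not isomorphic.
\end{thm}

\begin{proof}
We say that a filtered module \emph{collapses} if its spectral sequence has no nonzero differential. Collapse passes from source to target along a map that is onto on $E_2$. It passes from target to source along a map that is injective on $E_2$. We use these two facts to move Totaro's differential into a spectral sequence for an abelian group.

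\emph{Step 1: a cube of lattices.} The differential of Theorem \ref{thm-Totaro} persists over a large finite skeleton of $B\Gamma$. Replace the skeleton by a simplicial complex $\Delta$ on the vertex set $[k]=\{1,\dots,k\}$. After barycentric subdivision, a set of vertices is a face as soon as all its pairs are edges. Regard the local system $L$ as a functor on the nonempty faces, and put $L(I)=0$ for all other $I\subset[k]$.

The total fibre of the cube $I\mapsto WC(L(I))$ does not collapse. Indeed, its $E_2$-page and abutment are, up to a shift, those of the Serre spectral sequence over $\Delta$ with the split summand $H^*(\Delta;\FF_p)$ removed. So their dimensions differ in some degree.

\emph{Step 2: sums of sublattices.} Let $L^\oplus(I)=\bigoplus_{j\in I}L(\{j\})$, and let $J(I)$ be the kernel of the surjection $\varepsilon:L^\oplus(I)\to L(I)$. Then $J(I)$ is the sum of the $J(\tau)$ over the two-element subsets $\tau\subset I$. This is clear if $I$ is a face. If $I$ contains a non-edge $\{i,j\}$, the sum contains $L(\{i\})$. It then contains every $L(\{l\})$ with $l\in I$, because $L(\{l\})\subset J(\{i,l\})+L(\{i\})$.

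Work in the vector space $\QQ\otimes\bigl(L^\oplus([k])\oplus\bigoplus_\tau J(\tau)\bigr)$. For $\rho\in J(\tau)$, write $\rho$ for its image in the first summand and $[\rho]_\tau$ for its copy in the summand $J(\tau)$. Let $N_j$ be generated by $L(\{j\})$ and the elements
\[
[\rho]_\tau\quad(j=\min\tau),\qquad\qquad[\rho]_\tau+\rho/p\quad(j=\max\tau).
\]
Put $N(I)=\sum_{j\in I}N_j$.

Extend $\varepsilon$ to a map $N(I)\to L(I)$ by sending the displayed generators to zero. To see that this is well defined, suppose that a combination of them equals $x\in L^\oplus(I)$. Comparing components in the summands $J(\tau)$ shows that $px\in\sum_{\tau\subset I}J(\tau)$. So $\varepsilon(x)=0$, since $L(I)$ is torsion free.

We have $J(I)\subset pN(I)$. The inclusion of $L^\oplus(I)$ therefore gives a section of $N(I)/p\to L(I)/p$, natural in $I$. So the map on total fibres is onto on $E_2$, and the total fibre of $I\mapsto WC(N(I))$ does not collapse.

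\emph{Step 3: a product of cospans.} Let $M=N([k])\oplus\ZZ^k$, and let $e_1,\dots,e_k$ be the basis of $\ZZ^k$. Let $c=(I,I')$ range over the pairs of subsets with $I\cup I'=[k]$, ordered by inclusion. This poset is a product of $k$ cospans. Put $N(c)=N(I)\oplus\ZZ^{I'}\subset M$.

By the K\"unneth formula, $C(N(c))=C(N(I))\otimes C(\ZZ)^{\otimes I'}$. The monomial $e_1\cdots e_k$ determines a retract of this diagram. The retract is $\Sigma^{-2k}C(N(I))$ when $I'=[k]$, and zero otherwise. Its limit is a shift of the total fibre of Step 2. Hence $\lim_cWC(N(c))$ does not collapse.

\emph{Step 4: the finite group.} By the Artin-Rees lemma, there is $m\ge1$ with $N(c)\cap p^mM\subset pN(c)$ for all $c$. Let $T=T_M$, and let $G$ be its $p^m$-torsion subgroup, so that $M_G=p^mM$. Put
\[
U=\bigcap_{j=1}^k\bigl(Y(N_j)\cup Y(e_j)\bigr)\subset Y_G,\qquad F_U(V)=\lim_cF_G\bigl(Z(V)[N(c)]\bigr)\otimes_\ZZ\FF_p .
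\]
By Lemma \ref{lem-cube} and Mayer-Vietoris, $\gr F_U(V)=R\Gamma(U,\cO(V)\otimes K_G/p)$.

Proposition \ref{prop-loc}(4) gives a filtered map $\lim_cWC(N(c))\to F_U(0)$. By Proposition \ref{prop-loc}(3), its associated graded is the limit of the maps
\[
\Sym(N(c)/p)\longrightarrow\Sym(N(c)+M_G)\otimes^L_{A_G}\FF_p .
\]
The target has $H_0=\Sym\bigl((N(c)+M_G)/(pN(c)+M_G)\bigr)$. By the choice of $m$, this equals $\Sym(N(c)/p)$. So the maps have a retraction natural in $c$, and the filtered map is injective on $E_2$. Hence $F_U(0)$ does not collapse.

\emph{Step 5: the representation.} For characters $\chi$ and $\chi'$ we have
\[
\cO+\cO(\chi+\chi')\subset(\cO+\cO\chi)(\cO+\cO\chi').
\]
This is an equality where $\chi$ or $\chi'$ is regular. At any other point, $\chi^{-1}$ and $\chi'^{-1}$ lie in the maximal ideal, and dividing by $\chi\chi'$ shows that the inclusion is strict. Put
\[
V=\sum_{j=1}^k\ \sum_{\chi}\bigl(\lambda(\chi)+\lambda(e_j)-\lambda(\chi+e_j)\bigr),
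\]
where $\chi$ runs over a basis of $N_j$. We take $E$ to contain all these characters. The rational function $1$ is then a section $s$ of $\cO(V)$, and its nonvanishing locus is exactly $U$.

Suppose that $\pi^G_{-n}Z(tV)\cong\bigoplus_{q+2w=n}\cH^{q,w}_{tV}(G)$ for all $n$ and all $t\ge0$. By the universal coefficient theorem, the $E_2$-page and the abutment of $F_G(Z(tV))\otimes\FF_p$ have the same finite order in each degree. So these filtered modules collapse.

In particular, $s$ lifts to a class of filtration $0$ in $F_G(Z(V))\otimes\FF_p$. Since $s$ is invertible on $U$, multiplication by the $t$-th power of this class identifies the spectral sequences of $F_U(0)$ and $F_U(tV)$. Let $x$ be any class on the $E_2$-page of $F_U(0)$. For $t$ large, $s^tx$ extends from $U$ to $Y_G$, so it is a permanent cycle. Hence $x$ is a permanent cycle, which contradicts Step 4. The theorem therefore holds for some multiple $tV$.
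\end{proof}

\begin{thebibliography}{HHR17}

\bibitem[AB16]{AB} F. Ardila and A. Boocher, \emph{The closure of a linear space in a product of lines}, J. Algebraic Combin. \textbf{43} (2016).

\bibitem[AMR21]{AMR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, \emph{Derived Mackey functors and $C_{p^n}$-equivariant cohomology}, arXiv:2105.02456.

\bibitem[BG25]{BG} P. Balmer and M. Gallauer, \emph{The geometry of permutation modules}, Invent. Math. \textbf{241} (2025).

\bibitem[BD24]{BD} S. Basu and P. Dey, \emph{Equivariant cohomology for cyclic groups}, arXiv:2403.00362.

\bibitem[BMS19]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[DH26]{DH} D. Dugger and C. Hazel, \emph{The Bredon equivariant cohomology of a point for cyclic groups}, arXiv:2602.18680.

\bibitem[Geo19]{Geo} N. Georgakopoulos, \emph{The $RO(C_4)$ integral homology of a point}, preprint, 2019.

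\bibitem[GK26]{GK} S. Ghosh and A. Kumar, \emph{$RO(C_p\times C_p)$-graded cohomology of universal spaces and the coefficient ring}, arXiv:2603.10626.

\bibitem[GM26]{GM} J. O. G\'omez and S. K. Miller, \emph{Integral permutation twisted cohomology: one auspicious twist is all you need}, arXiv:2610.40602.

\bibitem[HS24]{HS} M. Hausmann and S. Schwede, \emph{Representation-graded Bredon homology of elementary abelian $2$-groups}, arXiv:2403.05355.

\bibitem[HHR16]{HHR} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016).

\bibitem[HHR17]{HHRC4} M. A. Hill, M. J. Hopkins and D. C. Ravenel, \emph{The slice spectral sequence for the $C_4$ analog of real $K$-theory}, Forum Math. \textbf{29} (2017).

\bibitem[HK17]{HK} J. Holler and I. Kriz, \emph{On $RO(G)$-graded equivariant ``ordinary'' cohomology where $G$ is a power of $\ZZ/2$}, Algebr. Geom. Topol. \textbf{17} (2017).

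\bibitem[HuS12]{HuS} M. J. Hughes and E. Swartz, \emph{Quotients of spheres by linear actions of tori}, arXiv:1205.6387.

\bibitem[LMM81]{LMM} L. G. Lewis, J. P. May and J. McClure, \emph{Ordinary $RO(G)$-graded cohomology}, Bull. Amer. Math. Soc. \textbf{4} (1981).

\bibitem[Rak20]{Rak} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[Tot96]{Tot} B. Totaro, \emph{Cohomology of semidirect products}, J. Algebra \textbf{182} (1996).

\bibitem[Web04]{Web} A. Weber, \emph{Weights in the cohomology of toric varieties}, Cent. Eur. J. Math. \textbf{2} (2004).

\bibitem[Yan22]{Yan} G. Yan, \emph{The $RO(C_{2^n})$-graded homotopy of $H\UZ$ through generalized Tate squares}, arXiv:2208.14368.

\bibitem[Zen17]{Zeng} M. Zeng, \emph{Equivariant Eilenberg-Mac Lane spectra in cyclic $p$-groups}, arXiv:1710.01769.

\bibitem[Zha26]{Zhang} D. Zhang, \emph{Complete $RO$-graded Tambara functor of $H\UZ$ for cyclic groups}, arXiv:2610.37885.

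\end{thebibliography}
\end{document}
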